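\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}

\title{Rigidity of hypercubes and other vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $d$-rigid if its generic bar-joint realisations in $\R^d$ have no non-trivial continuous motions, and globally $d$-rigid if they are determined up to congruence by their edge lengths. An edge count shows that the hypercube $Q_k$, $k\geq 2$, can only be $d$-rigid when $d\leq k/2$, and this condition has been conjectured to be sufficient. We prove the conjecture in a stronger form: a Cartesian product of cycles and edges of degree $k\geq2$ is globally $d$-rigid for all $d\leq k/2$ and is $d$-independent for all $d>k/2$. The proof uses a recursive construction, which also applies to Cayley graphs of iterated semidirect products. We further show that every vertex-transitive graph of prime order and degree at least $2d$ is globally $d$-rigid.
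\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^d$ consists of a finite simple graph $G=(V,E)$ together with a point $p_v\in\R^d$ for each $v\in V$. It is \emph{rigid} if every continuous motion of the points that keeps the edge lengths fixed keeps all distances fixed, and \emph{globally rigid} if every framework in $\R^d$ with the same graph and edge lengths is congruent to it. For generic $p$ both properties depend only on $G$ and $d$ \cite{AR,Con,GHT}, and we then call $G$ \emph{$d$-rigid} or \emph{globally $d$-rigid}. In the plane both classes of graphs have combinatorial descriptions \cite{PG,Lam,JJ}, and a proof of Graver's conjecture on rigidity in $\R^3$ has recently appeared \cite{Gra}. In higher dimensions it can be difficult to decide rigidity even for very familiar graphs.

The basic necessary condition is Maxwell's count: a $d$-rigid graph on $n\geq d$ vertices has at least $dn-\binom{d+1}{2}$ edges. Thus a large regular graph needs degree at least $2d$. It is natural to ask when symmetry makes this degree sufficient. In the plane, vertex-transitive graphs were analysed by Jackson, Servatius and Servatius \cite{JSS}, and edge-transitive and distance-regular graphs by Dewar \cite{Dew}. In general dimension, Vill\'anyi \cite{Vil} proved that $d(d+1)$-connected graphs are globally $d$-rigid. El Saliby \cite{ElS} obtained the same conclusion for connected vertex-transitive graphs of degree at least $d(d+1)$, and showed that this degree cannot be lowered for the class as a whole. For expanders and pseudorandom graphs there are bounds which are sharp up to a constant factor \cite{KLM2}. Exact answers are rarer. A recent example is the theorem of Haslegrave, Michaeli and Nixon \cite{HMN} that the graph of the cross-polytope is rigid in the largest dimension allowed by Maxwell's count.

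Here we answer the corresponding question for the graph $Q_k$ of the $k$-dimensional cube. To our knowledge it was first raised by Krivelevich, Lew and Michaeli \cite{KLM}, the conjectured answer being that $Q_k$ is $\lfloor k/2\rfloor$-rigid. The results of \cite{Vil,ElS} reach only a dimension of about $\sqrt{k}$, and the coning and vertex splitting arguments of \cite{HMN} require a very dense graph. Cubes have also been studied in the related setting of bipartite rigidity \cite{KNN}. The difficulty is that there is almost nothing to spare: $Q_{2d}$ has $d4^d$ edges, and this exceeds Maxwell's count by just $\binom{d+1}{2}$.

Our main result, Theorem \ref{thm:main}, states that every Cartesian product of cycles and edges of degree $k\geq 2$ is globally $d$-rigid when $d\leq k/2$ and $d$-independent when $d>k/2$. This proves the conjecture and determines the rank of the generic rigidity matrix of every hypercube and discrete torus in every dimension. We obtain the same conclusion for the standard Cayley graphs of iterated semidirect products of cyclic groups of order at least three (Theorem \ref{thm:semi}). We also show that, for vertex-transitive graphs of prime order, the degree $d(d+1)$ in El Saliby's theorem can be replaced by $2d$ (Theorem \ref{thm:prime}).

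The main result is proved by a recursive construction which raises the degree by two and the dimension by one (Section \ref{sec:stack}). We realise the new cycles on straight lines. Bending one of these cycles slightly creates one new linear constraint, which we may choose freely from a certain subspace. By symmetry, one good choice for each cycle is as strong as all possible choices together (Section \ref{sec:rado}). This replaces a framework with almost no spare edges by a much simpler one built from rigid rods. The construction is applied in Section \ref{sec:cubes}. Graphs of prime order are treated separately in Section \ref{sec:prime}, by block-diagonalising the stresses of a symmetric framework.

\section{Rigidity theory}\label{sec:basics}

\subsection{Frameworks and stresses}

Let $G=(V,E)$ have $n\geq d+2$ vertices. We regard $p:V\to\R^d$ as an $n\times d$ matrix with columns $p^1,\dots,p^d\in\R^V$. It is \emph{generic} if its entries are algebraically independent over $\Q$. A pair of such maps is generic if their entries are jointly algebraically independent. We orient the edges arbitrarily and write $p_e=p_u-p_v$ for $e=uv$.

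An (infinitesimal) \emph{motion} of $(G,p)$ is a map $z:V\to\R^d$ such that $\langle p_e,z_e\rangle=0$ for all $e\in E$. The matrix of this linear system is the \emph{rigidity matrix} $R(G,p)$. The motions $z_v=Ap_v+c$, with $A$ skew-symmetric and $c\in\R^d$, are \emph{trivial}. They form a space of dimension $\binom{d+1}{2}$ when $p$ affinely spans $\R^d$, and we always have $\rank R(G,p)\leq dn-\binom{d+1}{2}$. By \cite{AR}, $G$ is $d$-rigid if and only if equality holds for some, and hence every generic, $p$. We say $G$ is \emph{$d$-independent} if $R(G,p)$ has independent rows for some, and hence every generic, $p$. Clearly a $d$-independent graph is $(d+1)$-independent.

For $\omega\in\R^E$ the \emph{Laplacian} $L(\omega)$ is the symmetric matrix defined by $f^TL(\omega)g=\sum_e\omega_ef_eg_e$ for $f,g\in\R^V$. Thus
\begin{equation}\label{eq:pair}
\omega^TR(G,p)z=\tr\big(p^TL(\omega)z\big).
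\end{equation}
A \emph{stress} of $(G,p)$ is an element $\omega$ of the cokernel of $R(G,p)$; equivalently, $L(\omega)p=0$. We call it \emph{full} if $\rank L(\omega)\geq n-d-1$. We will use the following known results.

\begin{thm}[\cite{Con,GHT}]\label{thm:stress}
Let $(G,p)$ be a generic framework in $\R^d$ on at least $d+2$ vertices. Then $G$ is globally $d$-rigid if and only if $(G,p)$ has a full stress.
\end{thm}

\begin{thm}[\cite{Jor}, see also \cite{Tan}]\label{thm:drop}
Every $(d+1)$-rigid graph is globally $d$-rigid.
\end{thm}

The third is the two-body case of the characterisation of globally rigid body-bar frameworks.

\begin{thm}[\cite{CJW}]\label{thm:bodybar}
If $N>\binom{d+1}{2}$, then the graph formed by joining two disjoint copies of $K_N$ by a perfect matching is globally $d$-rigid.
\end{thm}

\subsection{Specialisation and perturbation}

The next two lemmas are standard devices for working with non-generic frameworks; compare \cite{CW}.

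\begin{lem}\label{lem:spec}
Let $M(t)$ and $\Theta(t,\omega)$ be matrices whose entries are polynomials over $\Q$, where $t$ is a tuple of variables and $\omega$ is a tuple indexed by the rows of $M$. Suppose that, at some complex point $t$, the matrix $M(t)$ has its maximum rank and $\rank\Theta(t,\omega)\geq r$ for some $\omega$ in its cokernel. Then there is a non-zero $P\in\Q[t]$ such that the same holds, with $\omega$ real, at every real $t$ with $P(t)\neq0$.
\end{lem}

\begin{proof}
Choose a largest non-singular submatrix of $M$ at the given point, and let $D(t)$ be its determinant. Wherever $D(t)\neq 0$, Cramer's rule parametrises the cokernel of $M(t)$ by the coordinates $\omega'$ indexed by the remaining rows. After this substitution, some $r\times r$ minor of $\Theta$ is a non-zero polynomial in $\omega'$ with coefficients in $\Q[t,1/D]$. Let $P$ be the product of $D$ and the numerator of a non-zero coefficient.
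\end{proof}

Together with Theorem \ref{thm:stress} this gives the following criterion, due to Connelly and Whiteley \cite{CW} in the real case. Over $\C$ we use the bilinear extension of $\langle\cdot,\cdot\rangle$.

\begin{cor}\label{cor:cert}
Let $G$ have $n\geq d+2$ vertices. If some framework $(G,p)$ in $\R^d$ or $\C^d$ satisfies $\rank R(G,p)=dn-\binom{d+1}{2}$ and has a full stress, then $G$ is globally $d$-rigid.
\end{cor}

For a symmetric matrix $B$ and a subspace $U$, we write $B|_U$ for the restriction to $U$ of the associated bilinear form.

\begin{lem}\label{lem:pert}
Let $A(\eps)$ and $B(\eps)$ be real symmetric matrices depending continuously on $\eps$. Suppose that $U=\ker A(0)$ is contained in $\ker A(\eps)$ for all $\eps$. Then, for all sufficiently small $\eps\neq0$,
\[
\rank\big(A(\eps)+\eps B(\eps)\big)\geq\rank A(0)+\rank B(0)|_U.
\]
\end{lem}

\begin{proof}
Write $A(\eps)+\eps B(\eps)$ in a basis adapted to $U^\perp\oplus U$ and divide the rows belonging to $U$ by $\eps$. As $\eps\to0$ the result tends to a block-triangular matrix with diagonal blocks $A(0)|_{U^\perp}$ and $B(0)|_U$.
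\end{proof}

\subsection{Coning}

For a graph $H$, let $\M(H)$ be the space of symmetric matrices $K$ with $K_{uv}=0$ whenever $u,v$ are distinct and non-adjacent. These are the sums of a Laplacian and a diagonal matrix. We need the coning results of \cite{Whi,CW} in the following form.

\begin{lem}\label{lem:cone}
Let $d\geq2$, let $H$ be a globally $(d-1)$-rigid graph on $N\geq d+1$ vertices, and let $q:V(H)\to\R^d$ be generic.
\begin{enumerate}[\rm(a)]
\item If $w$ is a motion of $(H,q)$ with $\langle q_v,w_v\rangle=0$ for all $v$, then there is a skew-symmetric $A$ such that $w_v=Aq_v$ for all $v$.
\item If $F$ is an $N\times d$ matrix and $q^TF$ is symmetric, then $F=Kq$ for some $K\in\M(H)$.
\item Some $K\in\M(H)$ of rank $N-d$ satisfies $Kq=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q_v=q_v^d(\bar q_v,1)$, so that $\bar q$ is generic in $\R^{d-1}$. The conditions in (a) are equivalent to
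\begin{equation}\label{eq:cone}
\langle q_u,w_v\rangle+\langle q_v,w_u\rangle=0\qquad(u=v\text{ or }uv\in E(H)).
\end{equation}
These are preserved when $q_v$ and $w_v$ are both divided by $q_v^d$, so for (a) we may assume $q_v=(\bar q_v,1)$. The first $d-1$ coordinates of $w$ then form a motion of $(H,\bar q)$, and so equal $B\bar q_v+c$ with $B$ skew-symmetric. The condition $\langle q_v,w_v\rangle=0$ gives $w_v^d=-\langle c,\bar q_v\rangle$. Hence we may take $A=\left(\begin{smallmatrix}B&c\\-c^T&0\end{smallmatrix}\right)$.

With respect to the trace inner product, the orthogonal complement of $\{Kq:K\in\M(H)\}$ is the solution space of \eqref{eq:cone}. By (a) this consists of the matrices $qA$ with $A$ skew-symmetric. If $q^TF$ is symmetric then $F$ is orthogonal to all of them, proving (b).

For (c), take $K=D^{-1}L(\omega)D^{-1}$, where $D$ is the diagonal matrix with entries $q_v^d$ and $\omega$ is a full stress of $(H,\bar q)$.
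\end{proof}

\section{Transitive families of constraints}\label{sec:rado}

\subsection{A symmetric form of Rado's theorem}

Let $(W_i)_{i\in I}$ be a finite family of subspaces of a finite-dimensional real vector space, and put $f(J)=\dim\sum_{i\in J}W_i$. The defect form of Rado's theorem \cite{Rad,Per} states that the largest dimension spanned by a choice of vectors $\ell_i\in W_i$, one for each $i$, is
\begin{equation}\label{eq:rado}
\min_{J\subseteq I}\big(f(J)+|I\setminus J|\big).
\end{equation}
Under symmetry only two sets $J$ need to be examined. The uncrossing argument which shows this is familiar from the connectivity theory of vertex-transitive graphs \cite{Mad}.

\begin{lem}\label{lem:rado}
Suppose that $f$ is invariant under a transitive group of permutations of $I$ and that $f(I)\leq|I|$. Then there are vectors $\ell_i\in W_i$ which span $\sum_{i\in I}W_i$. If $f(I)<|I|$, they may be chosen so that, in addition, $\sum_{i\in I}\ell_i=0$.
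\end{lem}

\begin{proof}
The function minimised in \eqref{eq:rado} is submodular, so the union of two minimisers is a minimiser. The unique largest minimiser is invariant under the group, and hence is $\emptyset$ or $I$. Thus the minimum is $\min\{|I|,f(I)\}=f(I)$, proving the first statement.

Suppose $f(I)<|I|$. Then some index $j$ can be omitted from a spanning choice. The value of \eqref{eq:rado} for the subfamily indexed by $I\setminus\{j\}$ does not depend on $j$, by transitivity. So, for every $j$, the condition that $(\ell_i)_{i\neq j}$ spans $\sum_{i\in I}W_i$ defines a non-empty Zariski open subset of $\prod_iW_i$. Choose $(\ell_i)$ in all of these sets. Each $\ell_j$ then occurs in some linear relation, so there is a relation $\sum_ic_i\ell_i=0$ with every $c_i\neq0$. Now replace $\ell_i$ by $c_i\ell_i$.
\end{proof}

In our applications $f(J)$ is a difference of ranks of matrices whose entries are polynomials over $\Q$ in the coordinates of a generic configuration. An automorphism of the graph takes the matrices for $J$ to those for the image of $J$, evaluated at another generic configuration. Hence $f$ is invariant, although the configuration has no symmetry.

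\subsection{Sharp graphs}

For $d\geq1$, we say that a graph is \emph{$d$-sharp} if it is vertex-transitive, $2d$-regular, globally $d$-rigid and $(d+1)$-independent. Every cycle is $1$-sharp. A $d$-sharp graph is connected and has $N\geq 2d+1\geq d+2$ vertices. Its independence gives $dN\leq(d+1)N-\binom{d+2}{2}$, that is,
\begin{equation}\label{eq:order}
N\geq\binom{d+2}{2}.
\end{equation}

We will use frameworks with one linear constraint at each vertex, as in \cite{CGJN}. Say that a pair of maps $x,q:V(H)\to\R^d$ \emph{anchors} $H$ if the only motion $z$ of $(H,x)$ with $\langle q_v,z_v\rangle=0$ for all $v$ is $z=0$. This is a Zariski open condition defined over $\Q$.

\begin{lem}\label{lem:anchor}
If $H$ is $(d-1)$-sharp, then every generic pair $(x,q)$ in $\R^d$ anchors $H$.
\end{lem}

\begin{proof}
Let $H$ have $N$ vertices and let $x$ be generic. Since $H$ is $d$-independent and has $(d-1)N$ edges, the space $Z$ of motions of $(H,x)$ has dimension $N$. Let $W_v\subseteq Z^*$ consist of the functionals $z\mapsto\langle c,z_v\rangle$ with $c\in\R^d$. These $N$ subspaces span $Z^*$. Lemma \ref{lem:rado} gives a map $q$ such that $(x,q)$ anchors $H$, and it follows that every generic pair does so.
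\end{proof}

\section{Cyclic stacks}\label{sec:stack}

Let $m\geq3$ and let $H_0,\dots,H_{m-1}$ be graphs on the same vertex set $V$. Their \emph{cyclic stack} $G$ has vertex set $V\times\Z_m$. It consists of a copy of $H_a$ on each \emph{layer} $V\times\{a\}$, together with, for each $v\in V$, the cycle $O_v$ with edges $(v,a)(v,a+1)$, $a\in\Z_m$. If every $H_a$ equals $H$, then $G$ is the Cartesian product $H\cart C_m$.

Throughout this section we assume that $d\geq2$, that each $H_a$ is $(d-1)$-sharp, and that some group acts transitively on $V$ by automorphisms of all of the $H_a$. We put $N=|V|$. Note that $G$ is $2d$-regular.

\subsection{Independence}

\begin{prop}\label{prop:ind}
The graph $G$ is $(d+1)$-independent.
\end{prop}

\begin{proof}
It suffices to find a pair $(p,q)$ in $\R^{d+1}$ which anchors $G$, since the corresponding linear system is square and contains the rows of $R(G,p)$.

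Choose $\nu_0,\dots,\nu_{m-1}\in\R^{d+1}$, any three of which are linearly independent, and let $\Pi_a=\nu_a^\perp$. We take $p_{v,a},q_{v,a}\in\Pi_a$. By Lemma \ref{lem:anchor}, for an open dense set of such choices each layer is anchored within its hyperplane. A solution $z$ of the system then has the form $z_{v,a}=s_{v,a}\nu_a$, and the edges of $O_v$ give
\[
\langle\nu_a,p_{v,a+1}\rangle s_{v,a}+\langle\nu_{a+1},p_{v,a}\rangle s_{v,a+1}=0\qquad(a\in\Z_m).
\]
The determinant of these $m$ equations is
\[
\prod_a\langle\nu_{a-1},p_{v,a}\rangle-(-1)^m\prod_a\langle\nu_{a+1},p_{v,a}\rangle.
\]
It is not identically zero, as we see by taking $p_{v,a}\in(\Pi_a\cap\Pi_{a+1})\setminus\Pi_{a-1}$. We may therefore also assume that it is non-zero for every $v$, and then $z=0$.
\end{proof}

\subsection{Frameworks of rods}

We next study the system obtained by replacing each cycle $O_v$ with a rigid rod. Only three layers are needed, and we begin with two of them.

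\begin{lem}\label{lem:two}
Let $(x,x')$ be a generic pair of maps $V\to\R^d$.
\begin{enumerate}[\rm(a)]
\item Every common motion of $(H_0,x)$ and $(H_1,x')$ is constant.
\item There are Laplacians $L_0$ on $H_0$ and $L_1$ on $H_1$ such that $L_0x+L_1x'=0$ and $\rank L_0=N-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the matrix formed by the rows of $R(H_0,x)$ and $R(H_1,x')$. Statement (a) says that $T$ has rank $d(N-1)$, which is the largest possible. By \eqref{eq:pair}, we may identify the cokernel of $T$ with the space of pairs $(L_0,L_1)$ satisfying $L_0x+L_1x'=0$. By Lemma \ref{lem:spec}, it is enough to prove (a) and (b) for one pair $(x,x')$.

Take $x'$ generic. As in Lemma \ref{lem:anchor}, the space $Z$ of motions of $(H_1,x')$ has dimension $N$. Let $Z_i=\{z^i:z\in Z\}\subseteq\R^V$. The trivial motions with $z^i=0$ form a space of dimension $\binom d2\geq d-1$, so $Z_i$ has codimension at least $d-1$. Hence there is a generic $\bar x:V\to\R^{d-1}$ whose column space meets every $Z_i$ only in $0$. Put $x=(\bar x,0)$.

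Suppose that $y\in Z$ and that, for some symmetric matrix $C$,
\begin{equation}\label{eq:C}
\langle x_e,y_e\rangle=\langle\bar x_e,C\bar x_e\rangle\qquad(e\in E(H_0)).
\end{equation}
We claim that $C=0$ and $y$ is constant. Let $\bar y$ consist of the first $d-1$ coordinates of $y$. Then $v\mapsto\bar y_v-C\bar x_v$ is a motion of $(H_0,\bar x)$, so $\bar y_v=(C+B)\bar x_v+c$ with $B$ skew-symmetric. Subtracting a constant from $y$, we may assume $c=0$. For $i<d$ the vector $y^i$ now lies in both $Z_i$ and the column space of $\bar x$, so it is zero. Thus $C+B=0$, and hence $C=0$. Moreover $(x')^d_e\,y^d_e=0$ for every edge $e$ of the connected graph $H_1$, so $y^d$ is constant. This proves the claim, and the case $C=0$ is (a).

Now consider the linear map $(L_0,L_1)\mapsto\bar x^TL_0\bar x$ from the cokernel of $T$ to the symmetric $(d-1)\times(d-1)$ matrices. Suppose a symmetric matrix $C$ is orthogonal to its image. Then the vector with entries $\langle\bar x_e,C\bar x_e\rangle$ on $E(H_0)$ and $0$ on $E(H_1)$ is orthogonal to the cokernel of $T$, so it equals $Ty$ for some $y$. This $y$ lies in $Z$ and satisfies \eqref{eq:C}, so $C=0$. The map is therefore surjective, and we may choose $(L_0',L_1')$ in the cokernel with $\bar x^TL_0'\bar x$ equal to the identity.

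Let $L$ be the Laplacian of a full stress of $(H_0,\bar x)$. Then $(L,0)$ also lies in the cokernel of $T$. The matrix $L$ has rank $N-d$, and its kernel contains the columns of $\bar x$. By Lemma \ref{lem:pert}, $L+\eps L_0'$ has rank at least $(N-d)+(d-1)$ for small $\eps\neq0$. So $(L+\eps L_0',\eps L_1')$ satisfies (b).
\end{proof}

For $x,q:V\to\R^d$ and $\tau\in\R$, consider the following linear system in the unknowns $y,w:V\to\R^d$:
\begin{equation}\label{eq:rods}
\begin{aligned}
\langle q_v,w_v\rangle&=0&&(v\in V),\\
\langle x_e,y_e\rangle&=0&&(e\in E(H_0)),\\
\langle x_e+q_e,y_e+w_e\rangle&=0&&(e\in E(H_1)),\\
\langle\tau x_e+q_e,\tau y_e+w_e\rangle&=0&&(e\in E(H_2)).
\end{aligned}
\end{equation}
Its \emph{trivial} solutions are $y_v=Ax_v+c$, $w_v=Aq_v$, with $A$ skew-symmetric. To a weighting $(\mu,\omega^0,\omega^1,\omega^2)$ of these four sets of equations we associate the symmetric form $\Theta$ on $\R^V\oplus\R^V$ whose quadratic form takes $(\alpha,\beta)$ to
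\begin{equation}\label{eq:theta}
\sum_v\mu_v\beta_v^2+\sum_e\omega^0_e\alpha_e^2+\sum_e\omega^1_e(\alpha_e+\beta_e)^2+\sum_e\omega^2_e(\tau\alpha_e+\beta_e)^2.
\end{equation}
The weighted sum of the left-hand sides of \eqref{eq:rods} is $\sum_i\Theta\big((x^i,q^i),(y^i,w^i)\big)$. So the weighting is a row dependence if and only if every $(x^i,q^i)$ lies in the kernel of $\Theta$.

\begin{lem}\label{lem:rods}
There is a rational number $\tau\notin\{0,1\}$ such that, for every generic pair $(x,q)$, the system \eqref{eq:rods} has only trivial solutions and has a row dependence with $\rank\Theta\geq2N-d-1$.
\end{lem}

\begin{proof}
The trivial solutions show that the rank of \eqref{eq:rods} never exceeds $2dN-\binom{d+1}{2}$. By Lemma \ref{lem:spec}, with $t=(x,q,\tau)$, it suffices to prove both conclusions for $\tau=0$ and one generic pair $(x,q)$.

Take $x,x',L_0,L_1$ as in Lemma \ref{lem:two}. Replacing $x$ by $x/s$ and $L_0$ by $sL_0$ for a large integer $s$, we may assume that $L_0+L_1$ has rank $N-1$. Put $q=x'-x$, so that $(x,q)$ is generic.

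Let $(y,w)$ be a solution. By Lemma \ref{lem:cone}(a), applied to $H_2$, we may subtract a trivial solution to obtain $w=0$. Then $y$ is a common motion of $(H_0,x)$ and $(H_1,x')$, so it is constant. Thus all solutions are trivial.

The matrix $q^TL_1x'=(x')^TL_1x'+x^TL_0x$ is symmetric. By Lemma \ref{lem:cone}(b) there is $K'\in\M(H_2)$ with $K'q=-L_1x'$. Let $K\in\M(H_2)$ be given by Lemma \ref{lem:cone}(c). Both terms of
\[
\Theta=\begin{pmatrix}0&0\\0&K\end{pmatrix}+\eps\begin{pmatrix}L_0+L_1&L_1\\L_1&L_1+K'\end{pmatrix}
\]
have the form \eqref{eq:theta} with $\tau=0$, and both annihilate every $(x^i,q^i)$. The first has rank $N-d$ and its kernel contains $\R^V\oplus0$. By Lemma \ref{lem:pert}, $\rank\Theta\geq(N-d)+(N-1)$ for small $\eps\neq0$.
\end{proof}

\subsection{Global rigidity}

We now pass from rods to nearly straight cycles. As in the limit framework method \cite{Tay}, we rescale rows of the rigidity matrix before letting the framework degenerate.

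\begin{thm}\label{thm:stack}
The graph $G$ is globally $d$-rigid.
\end{thm}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:rods} and let $(x,q)$ be generic. Choose distinct rational numbers $\lambda_a$, $a\in\Z_m$, with $\lambda_0=0$, $\lambda_1=1$ and $\lambda_2=1/\tau$, and put
\[
p_{v,a}=x_v+\lambda_aq_v.
\]
Let $G^-$ be obtained from $G$ by deleting the edge $(v,m-1)(v,0)$ from each $O_v$, and let $X$ be the space of motions of $(G^-,p)$. For $z\in X$, the number $\langle q_v,z_{v,a}\rangle$ does not depend on $a$. If these $N$ numbers vanish then $z=0$, because the generic pair $(x+\lambda_aq,q)$ anchors $H_a$ by Lemma \ref{lem:anchor}. Hence
\begin{equation}\label{eq:dimX}
\dim X\leq N.
\end{equation}

Let $\rho_v\in\R^{E(G)}$ take the value $1/(\lambda_{a+1}-\lambda_a)$ on the edge $(v,a)(v,a+1)$ of $O_v$, and the value $0$ on edges outside $O_v$. Put $\Lambda_v=L(\rho_v)$ and $\Lambda=\sum_v\Lambda_v$. For a function $g$ on $V(G)$, the entry of $\Lambda_vg$ at $(v,a)$ is
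\[
\frac{g_{v,a}-g_{v,a-1}}{\lambda_a-\lambda_{a-1}}-\frac{g_{v,a+1}-g_{v,a}}{\lambda_{a+1}-\lambda_a}.
\]
So $\Lambda_vg=0$ if and only if $g_{v,a}$ is an affine function of $\lambda_a$. In particular $\Lambda_vp=0$. We identify $U=\ker\Lambda$ with $\R^V\oplus\R^V$ by writing $g_{v,a}=\alpha_v+\lambda_a\beta_v$, and note that $\rank\Lambda=(m-2)N$.

For $\zeta:V(G)\to\R^d$ and $v\in V$, define the linear functional $\ell_v^\zeta(z)=\tr(\zeta^T\Lambda_vz)$. It depends only on the values of $\zeta$ on $O_v$. By \eqref{eq:pair},
\begin{equation}\label{eq:row}
\rho_v^TR(G,p+\eps\zeta)=\eps\,\ell_v^\zeta.
\end{equation}
Let $M(\zeta,\eps)$ be the matrix formed by the rows of $R(G^-,p+\eps\zeta)$ and the $N$ rows $\ell_v^\zeta$. By \eqref{eq:row} it is row-equivalent to $R(G,p+\eps\zeta)$ whenever $\eps\neq0$.

Let $\mathcal S$ be the vector space of pairs $(\sigma,\zeta)$, with $\sigma\in\R^{E(G^-)}$, such that
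\[
L(\sigma)p+\Lambda\zeta=0.
\]
Equivalently, $(\sigma,\mathbf 1)$ lies in the cokernel of $M(\zeta,0)$, where $\mathbf 1\in\R^V$ is the all-ones vector. We show that each of the following Zariski open conditions holds at some point of $\mathcal S$:
\begin{enumerate}[(i)]
\item $\rank M(\zeta,0)\geq dmN-\binom{d+1}{2}$;
\item $\rank L(\sigma)|_U\geq2N-d-1$.
\end{enumerate}

For (i), let $W_v\subseteq X^*$ be the space of restrictions to $X$ of the functionals $\ell_v^\zeta$. For $J\subseteq V$, the annihilator of $\sum_{v\in J}W_v$ consists of those $z\in X$ with $\Lambda_vz=0$ for all $v\in J$. Since $(x,q)$ is generic and the $\lambda_a$ are rational, its dimension is invariant under our transitive group. When $J=V$, such a motion has the form $z_{v,a}=y_v+\lambda_aw_v$, where $(y,w)$ solves \eqref{eq:rods}. By Lemma \ref{lem:rods} the annihilator is then exactly the space of trivial motions. With \eqref{eq:dimX} this gives $\dim\sum_{v\in V}W_v<N$.

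We may now apply Lemma \ref{lem:rado}. As the cycles $O_v$ are vertex-disjoint, the functionals it provides come from a single map $\zeta$. The kernel of $M(\zeta,0)$ consists of the trivial motions, so (i) holds. Moreover $\sum_v\ell_v^\zeta$ vanishes on $X$, so it lies in the row space of $R(G^-,p)$. Hence $(\sigma,\zeta)\in\mathcal S$ for some $\sigma$.

For (ii), take the row dependence $(\mu,\omega^0,\omega^1,\omega^2)$ given by Lemma \ref{lem:rods}. Let $\sigma$ equal $\omega^0$, $\omega^1$ and $\tau^2\omega^2$ on layers $0$, $1$ and $2$ respectively, $\mu_v$ on the edge $(v,0)(v,1)$, and $0$ elsewhere. Then $L(\sigma)|_U=\Theta$, so (ii) holds. The columns of $p$ are the elements $(x^i,q^i)$ of $U$, which lie in the kernel of $\Theta$. So the columns of $L(\sigma)p$ lie in $U^\perp$, the image of $\Lambda$. Hence $(\sigma,\zeta)\in\mathcal S$ for some $\zeta$.

Since $\mathcal S$ is a vector space, we can fix $(\sigma,\zeta)\in\mathcal S$ satisfying both (i) and (ii). For $\eps\neq0$ the rank of $M(\zeta,\eps)$ is that of a rigidity matrix of $G$, and so is at most $dmN-\binom{d+1}{2}$. By (i) and lower semicontinuity, it equals this number for all $\eps$ in a neighbourhood of $0$. The cokernel of $M(\zeta,\eps)$ therefore varies continuously, and it contains a continuous family $(\sigma(\eps),c(\eps))$ which equals $(\sigma,\mathbf 1)$ at $\eps=0$. By \eqref{eq:row},
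\[
\omega(\eps)=\sum_vc_v(\eps)\rho_v+\eps\,\sigma(\eps)
\]
is a stress of $(G,p+\eps\zeta)$. Apply Lemma \ref{lem:pert} with $A(\eps)=\sum_vc_v(\eps)\Lambda_v$ and $B(\eps)=L(\sigma(\eps))$. For small $\eps\neq0$ we obtain
\[
\rank L(\omega(\eps))\geq(m-2)N+(2N-d-1)=mN-d-1.
\]
Thus $(G,p+\eps\zeta)$ satisfies the hypotheses of Corollary \ref{cor:cert}.
\end{proof}

Combining Proposition \ref{prop:ind} and Theorem \ref{thm:stack} gives our recursive step.

\begin{cor}\label{cor:step}
If the cyclic stack $G$ is vertex-transitive, then it is $d$-sharp. In particular, if $H$ is $(d-1)$-sharp and $m\geq3$, then $H\cart C_m$ is $d$-sharp.
\end{cor}

\section{Hypercubes, tori and semidirect products}\label{sec:cubes}

One more lemma is needed to deal with odd degrees.

\begin{lem}\label{lem:odd}
If $H$ is $d$-sharp, then $H\cart K_2$ is globally $d$-rigid and $(d+1)$-independent.
\end{lem}

\begin{proof}
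The graph $H\cart K_2$ consists of two copies of $H$ joined by a perfect matching. In a generic framework in $\R^d$, the edge lengths determine all distances within each copy. Global rigidity therefore follows from Theorem \ref{thm:bodybar} and \eqref{eq:order}.

For independence, let $(x,q)$ be a generic pair in $\R^{d+1}$ and place the two copies at $x$ and $x+q$. Consider a stress of this framework. Restricted to the columns of the first copy, it gives a row dependence of the system $\langle x_e,z_e\rangle=0$, $\langle q_v,z_v\rangle=0$. This system is square, and it is non-singular by Lemma \ref{lem:anchor}. So the stress vanishes on the first copy and on the matching. It then vanishes on the second copy, since $H$ is $(d+1)$-independent.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a Cartesian product of cycles and copies of $K_2$, and suppose that $G$ has degree $k\geq2$. Then $G$ is globally $d$-rigid for $1\leq d\leq k/2$, and $d$-independent for $d>k/2$.
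\end{thm}

\begin{proof}
Put $b=\lfloor k/2\rfloor$. Since $K_2\cart K_2=C_4$, we have $G=H$ or $G=H\cart K_2$, where $H$ is a product of $b$ cycles. A cycle is $1$-sharp, so $H$ is $b$-sharp by Corollary \ref{cor:step} and induction. Using Lemma \ref{lem:odd} when $k$ is odd, we see that $G$ is globally $b$-rigid and $(b+1)$-independent. Independence passes to higher dimensions, and global rigidity passes to lower dimensions by Theorem \ref{thm:drop}.
\end{proof}

\begin{cor}\label{cor:cube}
For $k\geq2$ and $d\geq1$ the following are equivalent: $Q_k$ is $d$-rigid; $Q_k$ is globally $d$-rigid; $d\leq\lfloor k/2\rfloor$.
\end{cor}

\begin{proof}
Put $b=\lfloor k/2\rfloor$. By Theorems \ref{thm:main} and \ref{thm:drop}, it remains to see that $Q_k$ is not $(b+1)$-rigid. This follows from Maxwell's count, because $(b+1)2^k-k2^{k-1}=4^b>\binom{b+2}{2}$.
\end{proof}

Allowing the layers of a stack to differ gives non-abelian examples. For a finite group $\Gamma$ and an inverse-closed subset $S$ not containing the identity, $\Cay(\Gamma,S)$ denotes the graph on $\Gamma$ in which $g$ is adjacent to $gs$ for each $s\in S$.

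\begin{thm}\label{thm:semi}
Suppose $\Cay(\Gamma,S)$ is $(d-1)$-sharp, and let $\Gamma\rtimes\langle t\rangle$ be a semidirect product in which $t$ has order $m\geq3$. Then $\Cay(\Gamma\rtimes\langle t\rangle,S\cup\{t^{\pm1}\})$ is $d$-sharp. In particular, if $t_1,\dots,t_d$ have finite orders at least three, then the Cayley graph of
\[
\big(\cdots(\langle t_1\rangle\rtimes\langle t_2\rangle)\rtimes\cdots\big)\rtimes\langle t_d\rangle
\]
with respect to $\{t_1^{\pm1},\dots,t_d^{\pm1}\}$ is globally $d$-rigid and $(d+1)$-independent.
\end{thm}

\begin{proof}
Identify $gt^a$ with $(g,a)\in\Gamma\times\Z_m$. The Cayley graph becomes the cyclic stack of the graphs $H_a=\Cay(\Gamma,t^aSt^{-a})$. Each of these is isomorphic to $\Cay(\Gamma,S)$, and $\Gamma$ acts transitively on all of them by left multiplication. The first statement now follows from Corollary \ref{cor:step}, and the second by induction on $d$.
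\end{proof}

\section{Vertex-transitive graphs of prime order}\label{sec:prime}

Let $n$ be an odd prime. By Cauchy's theorem, a transitive group of permutations of $n$ points contains an $n$-cycle. So every vertex-transitive graph on $n$ vertices is a Cayley graph of $\Z_n$. For these graphs no recursion is needed, as we can compute the stresses of a suitable symmetric framework exactly. We use the decomposition by characters which is standard for symmetric rigidity matrices \cite{KG,Sch} and stress matrices \cite{CT}.

\subsection{Block-diagonalisation of the stresses}

Let $\eta=e^{2\pi i/n}$, and for $\phi:\Z_n\to\C$ put $\hat\phi(b)=\sum_s\phi(s)\eta^{bs}$. Chebotarev's theorem states that every square submatrix of $(\eta^{bs})_{b,s\in\Z_n}$ is non-singular; see \cite{Tao}. We need its analogue for even functions, which is a case of the results of \cite{GKK}. A \emph{class} is a subset of $\Z_n$ of the form $\{s,-s\}$, where $s=0$ is allowed.

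\begin{lem}\label{lem:cheb}
Let each of $T,B\subseteq\Z_n$ be a union of $r$ distinct classes. If an even function $\phi$ is supported on $T$ and $\hat\phi$ vanishes on $B$, then $\phi=0$.
\end{lem}

\begin{proof}
If $|T|\leq|B|$ this follows from Chebotarev's theorem. Otherwise $|T|=2r$, $|B|=2r-1$ and $0\in B$. By Chebotarev's theorem, the functions supported on $T$ whose transforms vanish on $B$ then form a one-dimensional space. This space contains a non-zero odd function, since for odd functions there are $r$ unknowns and only $r-1$ conditions. So it contains no non-zero even function.
\end{proof}

Let $G=\Cay(\Z_n,S)$ with $|S|=2d\geq2$, and let $\Phi$ be the $(d+1)$-dimensional space of even functions supported on $S\cup\{0\}$. By Lemma \ref{lem:cheb}, the functionals $\phi\mapsto\hat\phi(b)$ belonging to any $d+1$ or fewer distinct classes are linearly independent on $\Phi$.

For a set $A\subseteq\Z_n$ containing $0$, define $p_A:\Z_n\to\C^{|A|-1}$ by $p_A(v)=(\eta^{av})_{a\in A\setminus\{0\}}$. For $h\in\Z_n$, let $r_A(h)$ be the number of two-element subsets of $A$ with sum $2h$, and put
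\[
\Phi_h=\{\phi\in\Phi:\hat\phi(a-h)=0\text{ for all }a\in A\}.
\]

\begin{prop}\label{prop:blocks}
The Laplacians of the stresses of $(G,p_A)$ are exactly the matrices with entries
\begin{equation}\label{eq:blocks}
\Omega_{uv}=\sum_{h\in\Z_n}\eta^{-h(u+v)}\phi_h(v-u),\qquad\phi_h\in\Phi_h.
\end{equation}
The functions $\phi_h$ are determined by $\Omega$, and $\dim\Phi_h=\max\{0,\,d+1-|A|+r_A(h)\}$.
\end{prop}

\begin{proof}
Let $\Omega$ be a complex symmetric matrix supported on the diagonal and the edges of $G$. Expanding each function $u\mapsto\Omega_{u,u+s}$ in characters, and using that $n$ is odd, we obtain a unique expression of the form \eqref{eq:blocks} with $\phi_h\in\Phi$. Conversely, each such expression defines a matrix of this kind.

Since $0\in A$, the matrix $\Omega$ is the Laplacian of a stress precisely when it annihilates the vector $(\eta^{av})_v$ for every $a\in A$. Now
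\[
\sum_v\Omega_{uv}\eta^{av}=\sum_h\eta^{(a-2h)u}\,\hat\phi_h(a-h),
\]
and distinct $h$ give distinct characters of $u$. So the condition is that $\phi_h\in\Phi_h$ for every $h$.

Finally, for distinct $a,a'\in A$, the elements $a-h$ and $a'-h$ lie in the same class if and only if $a+a'=2h$. Thus $A-h$ meets exactly $|A|-r_A(h)$ classes, which gives the dimension of $\Phi_h$.
\end{proof}

\subsection{The degree threshold}

\begin{thm}\label{thm:prime}
Let $d\geq1$ and let $G$ be a vertex-transitive graph of prime order $n$ and degree at least $2d$. Then $G$ is globally $d$-rigid. If the degree is exactly $2d$ and $n>(d+1)^3$, then $G$ is $d$-sharp.
\end{thm}

\begin{proof}
We have $n\geq2d+1\geq d+2$. Passing to a spanning subgraph, we may assume $G=\Cay(\Z_n,S)$ with $|S|=2d$. Take $A=\{0,1,\dots,d\}$. By Proposition \ref{prop:blocks}, the stresses of $(G,p_A)$ form a space of dimension $\sum_hr_A(h)=\binom{d+1}{2}$. Since $G$ has $dn$ edges, $\rank R(G,p_A)=dn-\binom{d+1}{2}$.

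Choose $h\in\Z_n$ with $2h=d$. Then $A-h$ is a union of $\lceil(d+1)/2\rceil\leq d$ classes. So, for each $b\notin A-h$, the functional $\phi\mapsto\hat\phi(b)$ is non-zero on $\Phi_h$. Hence there is $\phi\in\Phi_h$ whose transform vanishes only on $A-h$. The circulant matrix $(\phi(v-u))_{u,v}$ has eigenvalues $\hat\phi(b)$, $b\in\Z_n$, and so has rank $n-d-1$. The same is true of $(\eta^{-h(u+v)}\phi(v-u))_{u,v}$, which is the Laplacian of a stress. By Corollary \ref{cor:cert}, $G$ is globally $d$-rigid.

If $n>(d+1)^3$, we can greedily choose a set $A\ni0$ of size $d+2$ whose two-element subsets have distinct sums. Indeed, once $j\leq d+1$ elements have been chosen, at most $j+j\binom j2\leq j^3$ elements are excluded. For this $A$ every $\Phi_h$ is zero, so $(G,p_A)$ has no non-zero stress and $G$ is $(d+1)$-independent.
\end{proof}

The degree $2d$ is best possible when $n>\binom{d+1}{2}$ and $n$ is odd. In that case a regular graph of smaller degree has at most $(d-1)n<dn-\binom{d+1}{2}$ edges.

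\section{Concluding remarks}\label{sec:final}

The sharp graphs of Theorem \ref{thm:prime} can be used as base graphs for Corollary \ref{cor:step} and Theorem \ref{thm:semi}. For example, the conclusion of Theorem \ref{thm:main} remains true if one of the factors is a vertex-transitive graph of degree $2b\geq2$ and prime order greater than $(b+1)^3$.

The construction in Section \ref{sec:stack} relies on the fact that a straight cycle has a one-dimensional space of stresses, so that bending it creates a single constraint. A factor of higher degree creates several constraints which depend on the same parameters, and Rado's theorem no longer applies. For this reason our results do not cover the Hamming graphs $K_r\cart\cdots\cart K_r$ with $r\geq4$.

The examples in \cite{JSS,ElS} show that vertex-transitivity alone does not make degree $2d$ sufficient. It would be interesting to know whether it is sufficient for every Cayley graph of a finite group with respect to a minimal generating set and its inverses. The graphs of the permutohedra would be a natural next case.

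\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{Con} R. Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{CJW} R. Connelly, T. Jord\'an and W. Whiteley, Generic global rigidity of body-bar frameworks, \emph{J. Combin. Theory Ser. B} 103 (2013), 689--705.

\bibitem{CT} R. Connelly and M. Terrell, Globally rigid symmetric tensegrities, \emph{Structural Topology} 21 (1995), 59--78.

\bibitem{CW} R. Connelly and W. Whiteley, Global rigidity: the effect of coning, \emph{Discrete Comput. Geom.} 43 (2010), 717--735.

\bibitem{CGJN} J. Cruickshank, H. Guler, B. Jackson and A. Nixon, Rigidity of linearly constrained frameworks, \emph{Int. Math. Res. Not.} (2020), 3824--3840.

\bibitem{Dew} S. Dewar, Classifying the globally rigid edge-transitive graphs and distance-regular graphs in the plane, arXiv:2202.03965.

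\bibitem{ElS} A. El Saliby, Highly regular vertex-transitive graphs are globally rigid, arXiv:2601.11240.

\bibitem{GKK} S. R. Garcia, G. Karaali and D. J. Katz, An improved uncertainty principle for functions with symmetry, \emph{J. Algebra} 586 (2021), 899--934.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, \emph{Amer. J. Math.} 132 (2010), 897--939.

\bibitem{HMN} J. Haslegrave, P. Michaeli and A. Nixon, Rigidity of complements of bounded-degree graphs, arXiv:2609.05058.

\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, \emph{J. Combin. Theory Ser. B} 94 (2005), 1--29.

\bibitem{JSS} B. Jackson, B. Servatius and H. Servatius, The 2-dimensional rigidity of certain families of graphs, \emph{J. Graph Theory} 54 (2007), 154--166.

\bibitem{Jor} T. Jord\'an, Extremal problems and results in combinatorial rigidity, in \emph{Proc. 10th Japanese-Hungarian Symposium on Discrete Mathematics and Its Applications}, 2017.

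\bibitem{KNN} G. Kalai, E. Nevo and I. Novik, Bipartite rigidity, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5515--5545.

\bibitem{KG} R. D. Kangwai and S. D. Guest, Symmetry-adapted equilibrium matrices, \emph{Internat. J. Solids Structures} 37 (2000), 1525--1548.

\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli, Rigid partitions: from high connectivity to random graphs, \emph{J. Combin. Theory Ser. B} 175 (2025), 126--170.

\bibitem{KLM2} M. Krivelevich, A. Lew and P. Michaeli, Rigidity of expanders and pseudorandom graphs, arXiv:2608.21058.

\bibitem{Lam} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{Mad} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, \emph{Math. Ann.} 191 (1971), 21--28.

\bibitem{Per} H. Perfect, Independence spaces and combinatorial problems, \emph{Proc. London Math. Soc.} (3) 19 (1969), 17--30.

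\bibitem{PG} H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{Rad} R. Rado, A theorem on independence relations, \emph{Quart. J. Math.} 13 (1942), 83--89.

\bibitem{Sch} B. Schulze, Block-diagonalized rigidity matrices of symmetric frameworks and applications, \emph{Beitr\"age Algebra Geom.} 51 (2010), 427--466.

\bibitem{Tan} S. Tanigawa, Sufficient conditions for the global rigidity of graphs, \emph{J. Combin. Theory Ser. B} 113 (2015), 123--140.

\bibitem{Tao} T. Tao, An uncertainty principle for cyclic groups of prime order, \emph{Math. Res. Lett.} 12 (2005), 121--127.

\bibitem{Tay} T.-S. Tay, A new proof of Laman's theorem, \emph{Graphs Combin.} 9 (1993), 365--370.

\bibitem{Vil} S. Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\R^d$, \emph{J. Combin. Theory Ser. B} 173 (2025), 1--13.

\bibitem{Whi} W. Whiteley, Cones, infinity and 1-story buildings, \emph{Structural Topology} 8 (1983), 53--70.

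\bibitem{Gra} \emph{A proof of Graver's maximality conjecture}, preprint, arXiv:2612.32313.

\end{thebibliography}

\end{document}
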